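\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bd}{\partial_\infty\Gamma}
\newcommand{\cG}{\overline{\Gamma}}
\newcommand{\flow}{\widehat{\Gamma}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\moins}{\smallsetminus}

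\title[A short proof of cocompactness]{Domains of discontinuity for Anosov
representations: A short proof of cocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hyperbolic groups, Anosov representations, domains of discontinuity,
convergence groups}

\begin{document}

\begin{abstract}
Guichard and Wienhard attached to every Anosov representation $\G\to G$ explicit
open subsets of compact $G$-spaces, and proved that the action of $\G$ on them is
properly discontinuous and cocompact. Cocompactness has since been obtained, in
this generality, either from homology or from expansion estimates. In this
article we prove the theorem without either. In each orbit we select the
translate by a longest element of a finite subset of $\G$, and one application
of the four-point inequality shows that the selected points stay in a compact
part of the domain.

The argument works for actions on arbitrary compact metrizable spaces. It
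therefore also proves a conjecture of Ha\"issinsky and Tukia on convergence
actions of non-elementary hyperbolic groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anosov representations were defined by Labourie \cite{Labourie}, and for general
word hyperbolic groups by Guichard and Wienhard \cite{GW}. In a Lie group of rank
one they are the convex cocompact representations, and the group then acts
properly discontinuously and cocompactly on the complement of its limit set in
the sphere at infinity. The main theorem of \cite{GW} extends this to all
semisimple Lie groups.

The proof in \cite{GW} derives properness from a theorem of Abels, Margulis and
So\u{\i}fer. It derives cocompactness, after several reductions, from Poincar\'e
duality, the Rips complex and results of Bestvina and Mess. Kapovich, Leeb and
Porti \cite{KLP} found a dynamical proof, which applies to more domains and which
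Stecker and Treib \cite{ST} adapted to oriented flag manifolds. There properness
follows from the way divergent sequences accumulate. Cocompactness takes three
further steps: expansion at the limit set, expansion transverse to the removed
set in a second flag manifold, and a version of an argument of Sullivan
\cite{Sullivan}. Kapovich and Leeb \cite{KL} replaced expansion by a
cohomological theorem on convergence actions. For a more restricted class of
Anosov subgroups, Davalo and Riestenberg \cite{DR} obtained cocompactness from
Dirichlet domains.

We show that the accumulation property which gives properness gives cocompactness
as well, in less than a page. The first part of the article extracts one
convergence statement from the definition of an Anosov representation. The second
part proves the theorem, and the third applies the same argument to convergence
groups. We rely only on standard facts about hyperbolic groups, parabolic
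subgroups and sesquilinear forms, which are recalled where needed. No result of
\cite{GW}, or of the later theory of Anosov representations, enters the proofs.

\subsection{Anosov representations}
Let $\G$ be a word hyperbolic group. We take $\G$ infinite, since otherwise there
is nothing to prove. For a sequence $(\g_n)$ in $\G$ and for $a,b\in\bd$, possibly
equal, we write
\[
 \g_n\to(a,b) \quad\text{if}\quad \g_n\to a \ \text{ and }\ \g_n^{-1}\to b
 \ \text{ in }\ \cG=\G\cup\bd .
\]
If $\rho$ is Anosov with Anosov maps $\xi^\pm$, such a sequence contracts the
points transverse to $\xi^-(b)$ to $\xi^+(a)$. This is well known, see
\cite{KLPchar}. We deduce it directly from the flow in
Proposition~\ref{prop:attract}, which is the only place where the flow is used.

\subsection{Domains of discontinuity}
Let $G_F$ be the automorphism group of a non-degenerate sesquilinear form $F$
over $\RR$, $\CC$ or $\HH$. Let $\Ff_0=G_F/Q_0$ be the space of isotropic lines
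and $\Ff_1=G_F/Q_1$ the space of maximal isotropic subspaces. Two subspaces are
\emph{incident} if one contains the other. The following two statements are
\cite[Theorem~8.6]{GW} and \cite[Theorems~1.9 and~9.4]{GW}.

\begin{thm}[Theorem~\ref{thm:forms}]\label{intro:forms}
Let $i\in\{0,1\}$, and let $\rho:\G\to G_F$ be $Q_i$-Anosov with Anosov map
$\xi:\bd\to\Ff_i$. The elements of $\Ff_{1-i}$ incident to no $\xi(t)$ form an
invariant open set, and the action of $\G$ on it is properly discontinuous and
cocompact.
\end{thm}

Let now $G$ be a semisimple Lie group and $AN$ the solvable factor of an Iwasawa
decomposition of $G$.

\begin{thm}[Theorem~\ref{thm:general}]\label{intro:general}
Let $\rho:\G\to G$ be Anosov with respect to a proper parabolic subgroup. Then
$G/AN$ contains an invariant open set $\Omega$ on which the action of $\G$ is
properly discontinuous and cocompact. Explicitly,
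\[
 \Omega=\{\,gAN \mid \eta(t)\not\subset\phi(g)T \text{ for all } t\in\bd\,\}.
\]
Here $\phi:G\to G_F$ may be any homomorphism such that $\phi\circ\rho$ is
$Q_0$-Anosov, with Anosov map $\eta$, and $T\in\Ff_1$ any $AN$-invariant subspace.
One may also use the triple $(\phi,\eta,T)$ that Lemma~\ref{lem:module} constructs
for every $\rho$.
\end{thm}

Both are instances of a statement in which no Lie group appears.

\begin{thm}[Section~\ref{sec:criterion}]\label{thm:criterion}
Let $\G$ act by homeomorphisms on a compact metrizable space $X$. Let
$(K_t)_{t\in\bd}$ be subsets of $X$ such that:
\begin{enumerate}
\item\label{h:closed} the set $I=\{(t,x)\mid x\in K_t\}$ is closed and
$\G$-invariant in $\bd\times X$;
\item\label{h:disjoint} the sets $K_t$ are pairwise disjoint;
\item\label{h:dyn} if $\g_n\to(a,b)$, $x_n\to x$ and $\g_nx_n\to y$, then
$x\in K_b$ or $y\in K_a$.
\end{enumerate}
Then $\Omega=X\moins\bigcup_t K_t$ is open and invariant, and the action of $\G$
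on $\Omega$ is properly discontinuous and cocompact.
\end{thm}

Here is the idea. For $x\in\Omega$, hypothesis~\eqref{h:dyn} says that the pair
$(\g,\g x)$ approaches $I$ as $\g\to\infty$. Among the finitely many $\g$ for which
this pair is still far from $I$, take a longest one. If $\g x$ were very close to
some $K_t$, we could lengthen $\g$, using a geodesic ray to $t$, and keep the pair
far from $I$. So $\g x$ lies in a fixed compact subset of $\Omega$. For a convex
cocompact Kleinian group, $\g^{-1}$ marks the place where the ray from the base
point to $x$ leaves the convex hull of the limit set.

\begin{remarks}
(1) Hypothesis~\eqref{h:dyn} is the accumulation property of \cite{KLP}. The
passage from it to properness is taken from \cite{Frances} and \cite{KLP}. The
idea that topological dynamics alone should force cocompactness underlies
\cite{KL}. The domains, and the passage from $G$ to $G_F$, are those of \cite{GW}.

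(2) What is new is the proof of cocompactness in Theorem~\ref{thm:criterion}.
Extremal choices in an orbit are classical: they define Dirichlet domains, and
they occur in the expansion argument. The closest one we know of is in
Gerasimov's proof that parabolic points are bounded for convergence actions
which are cocompact on pairs \cite{Gerasimov}. Since the quantity maximized here
is word length, no estimate on distances in $X$ is needed.
\end{remarks}

\subsection{Applications}
When the sets $K_t$ are points, Theorem~\ref{thm:criterion} gives:

\begin{cor}[Section~\ref{sec:convergence}]\label{cor:HT}
Let a non-elementary word hyperbolic group $\G$ act as a convergence group on a
compact metrizable space $X$. If $\Lambda\subset X$ is an invariant subset
equivariantly homeomorphic to $\bd$, then $\G$ acts cocompactly on
$X\moins\Lambda$.
\end{cor}

This is the conjecture of Ha\"issinsky and Tukia discussed in \cite{KL}. It is
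proved there when $\G$ is virtually torsion-free, under a finiteness assumption
on path components. We know of no earlier proof without these hypotheses.

\part{Anosov representations}

\section{Definition}

\subsection{Hyperbolic groups}\label{sec:hyp}
Fix a word length $|\cdot|$ on $\G$ and set
$(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$. Hyperbolicity means that, for some
$\delta\ge0$,
\begin{equation}\label{eq:four}
 (g|k)\ \ge\ \min\{(g|h),(h|k)\}-\delta \qquad\text{for all } g,h,k\in\G .
\end{equation}
The space $\cG$ is compact and metrizable, and left multiplication extends to an
action on it. Every sequence of distinct elements has a subsequence with
$\g_n\to(a,b)$ for some $a,b\in\bd$. The boundary has at least two points, and each
of them is the limit of a geodesic ray issuing from $1$. We also use the following
facts \cite{CDP,Tukia}.
\begin{itemize}
\item[(H1)] If sequences $(g_n)$ and $(h_n)$ in $\G$ tend to $p$ and $q$ in $\cG$,
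then $(g_n|h_n)\to\infty$ if and only if $p=q\in\bd$.
\item[(H2)] If $\g_n\to(a,b)$, then $\g_nt\to a$ for every $t\in\bd\moins\{b\}$.
\end{itemize}

The flow space $\flow$ (\cite[Theorem~8.3.C]{Gromov}, \cite[Theorem~60]{Mineyev})
is a proper hyperbolic metric space with an isometric action of $\G$ whose orbit
maps are quasi-isometries. It carries a flow $(\psi_s)_{s\in\RR}$ commuting with
$\G$, and the flow lines are quasi-geodesics with uniform constants. The endpoint
map $\tau=(\tau^+,\tau^-)$ induces a homeomorphism from $\flow/\RR$ to the space of
pairs of distinct points of $\bd$. In particular $\tau$ is open.

\subsection{Parabolic subgroups}\label{sec:parab}
Semisimple Lie groups are assumed to have finite center, finitely many components
and connected flag manifolds. In particular $G/AN$ is compact. In this part $G$ is
such a group, or one of the groups $G_F$.

Let $P^\pm$ be opposite parabolic subgroups of $G$, and let $\nn^\pm$ be the Lie
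algebras of their unipotent radicals. Set $L=P^+\cap P^-$ and $\Ff^\pm=G/P^\pm$.
The orbit of $(P^+,P^-)$ in $\Ff^+\times\Ff^-$ is open and isomorphic to $G/L$.
Its elements are the \emph{transverse} pairs. The map
\begin{equation}\label{eq:chart}
 \nn^-\longrightarrow\Ff^+,\qquad Y\longmapsto\exp(Y)P^+
\end{equation}
is an $L$-equivariant diffeomorphism onto the open set of points transverse to
$P^-$. This set is dense when $\Ff^+$ is connected. See \cite[Chapter~VII]{Knapp}.

\subsection{Anosov maps}
We use the original definition, \cite[Definition~2.10]{GW}.

\begin{defi}
A representation $\rho:\G\to G$ is \emph{$P^+$-Anosov} if there are continuous
equivariant maps $\xi^\pm:\bd\to\Ff^\pm$, its \emph{Anosov maps}, with two
properties.
\begin{enumerate}
\item The pair $(\xi^+(t),\xi^-(t'))$ is transverse whenever $t\ne t'$.
\item For continuous equivariant families of norms $(\|\cdot\|_m)_{m\in\flow}$ on
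the spaces $T_{\xi^\pm(\tau^\pm(m))}\Ff^\pm$, there are $C,\kappa>0$ such that
\[
 \|v\|_{\psi_{\mp s}m}\le Ce^{-\kappa s}\|v\|_m
 \qquad\text{for } s\ge0,\ m\in\flow,\ v\in T_{\xi^\pm(\tau^\pm(m))}\Ff^\pm .
\]
\end{enumerate}
\end{defi}

\section{Divergent sequences}

\begin{prop}\label{prop:attract}
Let $\rho:\G\to G$ be $P^+$-Anosov, and let $\g_n\to(a,b)$.
\begin{enumerate}
\item\label{a:dec} For large $n$ one can write $\rho(\g_n)=g_nl_nh_n^{-1}$, where
$g_n\to g$ and $h_n\to h$ in $G$, $l_n\in L$, and
\[
 gP^+=\xi^+(a),\qquad hP^-=\xi^-(b),\qquad \Ad(l_n)|_{\nn^-}\to0 .
\]
\item\label{a:conv} If $z_n\to z$ in $\Ff^+$ and $z$ is transverse to $\xi^-(b)$,
then $\rho(\g_n)z_n\to\xi^+(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $a'\ne a$ and $b'\ne b$ in $\bd$. By (H2), $\g_nb'\to a$ and
$\g_n^{-1}a'\to b$. As $\tau$ is open, there are convergent sequences $(m_n)$ and
$(m'_n)$ in $\flow$ such that, for large $n$,
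\[
 \tau(m_n)=(\g_nb',a'),\qquad \tau(m'_n)=(b',\g_n^{-1}a').
\]
Then $\g_nm'_n=\psi_{s_n}m_n$ for some $s_n\in\RR$. The left side tends to $a$.
The right side stays bounded along any subsequence where $s_n$ is bounded, and
tends to $a'$ along any subsequence where $s_n\to-\infty$. Hence $s_n\to+\infty$.
For $v\in T_{\xi^+(b')}\Ff^+$ and large $n$,
\[
 \|\rho(\g_n)v\|_{m_n}\le Ce^{-\kappa s_n}\|\rho(\g_n)v\|_{\g_nm'_n}
 =Ce^{-\kappa s_n}\|v\|_{m'_n}.
\]
Since $(m_n)$ and $(m'_n)$ converge, the derivative of $\rho(\g_n)$ at $\xi^+(b')$
tends to $0$.

As $G\to G/L$ is open, there are sequences $g_n\to g$ and $h_n\to h$ with
\begin{align*}
 g_n\cdot(P^+,P^-)&=(\xi^+(\g_nb'),\xi^-(a')),\\
 h_n\cdot(P^+,P^-)&=(\xi^+(b'),\xi^-(\g_n^{-1}a')).
\end{align*}
The element $l_n=g_n^{-1}\rho(\g_n)h_n$ fixes $(P^+,P^-)$, so it lies in $L$. Its
derivative at $P^+$ tends to $0$, and in the chart \eqref{eq:chart} this
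derivative is $\Ad(l_n)|_{\nn^-}$. This proves~\eqref{a:dec}.

In \eqref{a:conv} the point $h^{-1}z$ is transverse to $P^-$. So
$h_n^{-1}z_n=\exp(Y_n)P^+$ for large $n$, with $(Y_n)$ bounded in $\nn^-$, and
$\rho(\g_n)z_n=g_n\exp(\Ad(l_n)Y_n)P^+\to gP^+$.
\end{proof}

\part{Domains of discontinuity}

\section{Actions on compact spaces}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}.

\subsection{Lengthening an element}
Let $\Aa$ be the closure in $\cG\times\cG$ of
$\{(g,h)\in\G\times\G\mid(g|h)\le\delta\}$. By (H1), $\Aa$ contains no pair $(t,t)$
with $t\in\bd$.

\begin{lem}\label{lem:longer}
Let $(\g_n)$ be a sequence in $\G$ tending to $p\in\cG$, and let
$t\in\bd\moins\{p\}$. There is $g\in\G$ such that $(gp,gt)\in\Aa$ and
$|g\g_n|>|\g_n|$ for all $n$.
\end{lem}

\begin{proof}
Let $(c_j)_{j\ge0}$ be a geodesic ray from $1$ to $t$. Since $p\neq t$, (H1) shows
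that $R=\sup_{n,j}(\g_n|c_j)$ is finite. Fix an integer $k>2R$ and put
$g=c_k^{-1}$. Then
\[
 |g\g_n|=|\g_n|+k-2(\g_n|c_k)>|\g_n| .
\]
For $j\ge k$ we have $|gc_j|=j-k$ and $(c_j|c_k)=k>(\g_n|c_j)$. The definition of
the Gromov product and \eqref{eq:four} therefore give
\[
 (g\g_n|gc_j)=(\g_n|c_j)-(\g_n|c_k)\le\delta .
\]
Letting $n$ and $j$ tend to infinity, we get $(gp,gt)\in\Aa$.
\end{proof}

\subsection{Properness and compactness}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The complement of $\Omega$ is the projection of the compact invariant set $I$, so
$\Omega$ is open and invariant. If the action on $\Omega$ were not properly
discontinuous, extracting subsequences would give $\g_n\to(a,b)$, $x_n\to x$ and
$\g_nx_n\to y$ with $x,y\in\Omega$. This contradicts~\eqref{h:dyn}.

For cocompactness, consider the subset
\[
 Z=\bigl(\{1\}\times X\bigr)\cup
 \{(p,x)\mid x\in K_t \text{ for some } t\in\bd \text{ with } (p,t)\in\Aa\}
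\]
of $\cG\times X$. It is compact because $I$ and $\Aa$ are. It is disjoint from $I$,
by \eqref{h:disjoint} and because $\Aa$ contains no pair $(t,t)$ with $t\in\bd$.
Choose an open set $U\supset Z$ in $\cG\times X$ with $\overline U\cap I=\emptyset$.
For $x\in\Omega$ put
\[
 S(x)=\{\g\in\G\mid(\g,\g x)\in U\}.
\]
This set contains $1$. It is also finite. Otherwise it would contain a sequence
with $\g_n\to(a,b)$ and $\g_nx\to y$, and \eqref{h:dyn} would give
$(a,y)\in\overline U\cap I$.

Let $\g_x$ be an element of maximal length in $S(x)$, and let $D$ be the closure in
$X$ of $\{\g_xx\mid x\in\Omega\}$. The set $D$ is compact and meets every orbit in
$\Omega$. It remains to see that $D\subset\Omega$.

Suppose that $y\in D\cap K_t$. There are points $x_n\in\Omega$ such that, with
$\g_n=\g_{x_n}$, the pairs $(\g_n,\g_nx_n)$ tend to $(p,y)$ for some $p\in\cG$.
Since $(p,y)\in\overline U$ and $(t,y)\in I$, we have $p\ne t$. Let $g$ be given by
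Lemma~\ref{lem:longer}. Then $(gp,gt)\in\Aa$ and $gy\in K_{gt}$, so
$(gp,gy)\in Z\subset U$. As $U$ is open, $(g\g_n,g\g_nx_n)\in U$ for large $n$.
Thus $g\g_n$ belongs to $S(x_n)$ and is longer than $\g_n$, a contradiction.
\end{proof}

\section{Automorphism groups of sesquilinear forms}

\subsection{Notation}
Let $V$ be a finite-dimensional right vector space over $\RR$, $\CC$ or $\HH$. Let
$F$ be a non-degenerate symmetric, skew-symmetric, Hermitian or skew-Hermitian
form on $V$ having nonzero isotropic vectors. By Witt's theorem $G_F$ acts
transitively on each of the compact spaces $\Ff_0$ and $\Ff_1$. Recall also that
every isotropic subspace is perfectly paired by $F$ with some other isotropic
subspace.

Two elements $z,z'\in\Ff_i$ are transverse if $z\cap z'^\perp=0$. Their stabilizers
are then opposite parabolic subgroups, and $\Ff^+=\Ff^-=\Ff_i$. As in
\cite[Sections~4.5 and~8]{GW}, a $Q_i$-Anosov representation is understood to have
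a single Anosov map $\xi=\xi^+=\xi^-$.\footnote{The equality is automatic when
$\Ff_i$ is connected. Given $a$, take $\g_n\to(a,b)$ and $z$ transverse to both
$\xi^+(b)$ and $\xi^-(b)$. By Proposition~\ref{prop:attract}, $\rho(\g_n)z$ tends to
$\xi^+(a)$. Exchanging the signs and reversing the flow, it also tends to
$\xi^-(a)$.}

\begin{lem}\label{lem:linear}
Let $x\in\Ff_{1-i}$.
\begin{enumerate}
\item\label{l:one} Two elements of $\Ff_i$ incident to $x$ are never transverse.
\item\label{l:two} If $w\in\Ff_i$ is not incident to $x$, then some $z\in\Ff_i$ is
incident to $x$ and transverse to $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z,z'$ be incident to $x$. Then $z\cap z'^\perp$ contains $z$ if $i=0$, and
contains $x$ if $i=1$. This proves \eqref{l:one}.

In \eqref{l:two} the spaces $x$ and $w$ are not orthogonal. Otherwise $x+w$ would be
isotropic, hence equal to whichever of the two is maximal. If $i=0$, take for $z$
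a line of $x$ not contained in $w^\perp$. If $i=1$, choose a line $u\subset w$ not
orthogonal to $x$. The space $V'=(x\oplus u)^\perp$ is non-degenerate, and
$w=u\oplus(w\cap V')$. Choose an isotropic subspace $z'\subset V'$ perfectly paired
with $w\cap V'$, and take $z=x\oplus z'$.
\end{proof}

\subsection{The domain of discontinuity}

\begin{defi}
An \emph{attracting map} for $\rho:\G\to G_F$ is a continuous equivariant map
$\xi:\bd\to\Ff_i$ which sends distinct points to transverse points, and for which
the conclusion of Proposition~\ref{prop:attract}.\eqref{a:conv} holds, with
$\xi^\pm=\xi$, whenever $\g_n\to(a,b)$.
\end{defi}

The Anosov map of a $Q_i$-Anosov representation is attracting, by
Proposition~\ref{prop:attract}. So the next statement contains
Theorem~\ref{intro:forms}.

\begin{thm}\label{thm:forms}
Let $\xi:\bd\to\Ff_i$ be an attracting map for $\rho:\G\to G_F$. The sets
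\[
 K_t=\{x\in\Ff_{1-i}\mid x \text{ is incident to } \xi(t)\}
\]
satisfy the hypotheses of Theorem~\ref{thm:criterion}. Hence $\G$ acts properly
discontinuously and cocompactly on the open set $\Ff_{1-i}\moins\bigcup_tK_t$.
\end{thm}

\begin{proof}
Incidence is a closed $G_F$-invariant relation, which gives \eqref{h:closed}.
Lemma~\ref{lem:linear}.\eqref{l:one} gives \eqref{h:disjoint}. For \eqref{h:dyn},
let $\g_n\to(a,b)$, $x_n\to x$ and $\rho(\g_n)x_n\to y$, and suppose that
$x\notin K_b$. By Lemma~\ref{lem:linear}.\eqref{l:two} there is $z\in\Ff_i$ incident
to $x$ and transverse to $\xi(b)$. Write $x_n=k_nx$ with $k_n\to1$ in $G_F$. Then
$\rho(\g_n)k_nz$ is incident to $\rho(\g_n)x_n$, and it tends to $\xi(a)$ because
$\xi$ is attracting. Thus $y\in K_a$.
\end{proof}

\section{General groups}

Let $G$ be semisimple. We construct a $G$-module to which
Theorem~\ref{thm:forms} applies, and then pull the resulting domain back to
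$G/AN$. The choice of module follows \cite[Remark~4.12 and Section~10.2]{GW}.

\subsection{A $G$-module}

\begin{lem}\label{lem:module}
Let $\rho:\G\to G$ be $P^+$-Anosov, with $P^+$ proper. There exist a real vector
space $V$ with a non-degenerate symmetric form $F$, a homomorphism
$\phi:G\to G_F$, an attracting map $\eta:\bd\to\Ff_0$ for $\phi\circ\rho$, and an
$AN$-invariant subspace $T\in\Ff_1$.
\end{lem}

\begin{proof}
Let $d=\dim\nn^+$, let $e$ span the line
$\bigwedge^d\nn^+\subset\bigwedge^d\mathfrak g$, and let $E$ be the span of
$G\cdot e$. The group $P^+$ acts on $e$ by a character $\chi$ with nonzero
differential. As $G$ is semisimple, this forces $\dim E\ge2$. The Killing form
pairs $\nn^+$ and $\nn^-$ perfectly. Pairing with a generator of $\bigwedge^d\nn^-$
thus gives a linear form $\lambda$ on $E$, which we normalize by $\lambda(e)=1$. It
is fixed by $\exp(\nn^-)$, and by $P^-$ up to scalars.

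Let $V=\End(E)$ and $F(u,u')=\mathrm{tr}(uu')$, and let $\phi$ be the action by
conjugation. In a suitably ordered basis of weight vectors of $E$, the group $AN$
is upper triangular. Let $T$ be the space of strictly upper triangular matrices.
It is $AN$-invariant and isotropic. It is maximal isotropic because $T^\perp$
consists of the upper triangular matrices, so that $F$ is positive definite on
$T^\perp/T$.

For $t\in\bd$ write $\xi^+(t)=gP^+$ and $\xi^-(t)=hP^-$, and put $e_t=ge$ and
$\lambda_t=\lambda\circ h^{-1}$. These are well defined up to nonzero scalars. By
transversality, $\lambda_t(e_{t'})\ne0$ for $t\ne t'$. Let $\eta(t)$ be the line
spanned by $u_t=e_t\otimes\lambda_t\in E\otimes E^*=V$. The map $\eta$ is continuous
and equivariant, and
\[
 F(u_t,u_{t'})=\lambda_t(e_{t'})\,\lambda_{t'}(e_t),
\]
which is nonzero for $t\neq t'$.

Let $\g_n\to(a,b)$, and write $\rho(\g_n)=g_nl_nh_n^{-1}$ as in
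Proposition~\ref{prop:attract}.\eqref{a:dec}. For $Y\in\nn^-$,
\[
 \chi(l_n)^{-1}l_n\exp(Y)e=\exp(\Ad(l_n)Y)e\ \longrightarrow\
 e=\lambda(\exp(Y)e)\,e .
\]
The vectors $\exp(Y)e$ span $E$, since the chart \eqref{eq:chart} has dense image.
Hence $\chi(l_n)^{-1}l_n\to e\otimes\lambda$ in $\End(E)$, and suitable scalar
multiples of $\rho(\g_n)$ tend to $e_a\otimes\lambda_b$. Since $\g_n^{-1}\to(b,a)$,
suitable multiples of $\rho(\g_n)^{-1}$ likewise tend to $e_b\otimes\lambda_a$. So
there are scalars $r_n$ such that, locally uniformly in $u\in V$,
\begin{equation}\label{eq:limit}
 r_n\,\phi(\rho(\g_n))u\ \longrightarrow\
 (e_a\otimes\lambda_b)\,u\,(e_b\otimes\lambda_a)=F(u_b,u)\,u_a .
\end{equation}
Taking $u=\mathrm{Id}$ shows that $\lambda_b(e_b)u_a$ is a scalar matrix. As $u_a$
has rank one and $\dim E\ge2$, we get $\lambda_b(e_b)=0$, so $F(u_b,u_b)=0$. Every
$b\in\bd$ arises in this way, and therefore $\eta$ takes values in $\Ff_0$. Finally,
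a line $\RR u\in\Ff_0$ is transverse to $\eta(b)$ exactly when $F(u_b,u)\ne0$. So
\eqref{eq:limit} shows that $\eta$ is attracting.
\end{proof}

\subsection{Domains of discontinuity in $G/AN$}
Together with Lemma~\ref{lem:module} and Proposition~\ref{prop:attract}, the
following statement proves Theorem~\ref{intro:general}.

\begin{thm}\label{thm:general}
Let $\rho:\G\to G$ and $\phi:G\to G_F$ be homomorphisms such that $\phi\circ\rho$ has
an attracting map $\eta:\bd\to\Ff_0$. Let $T\in\Ff_1$ be $AN$-invariant. Then
\[
 \Omega=\{\,gAN \mid \eta(t)\not\subset\phi(g)T \text{ for all } t\in\bd\,\}
\]
is an invariant open subset of $G/AN$, and the action of $\G$ on it is properly
discontinuous and cocompact.
\end{thm}

\begin{proof}
The space $G/AN$ is compact, and the map $G/AN\to\Ff_1$, $gAN\mapsto\phi(g)T$, is
continuous and equivariant. The hypotheses of Theorem~\ref{thm:criterion} pass to
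preimages under such a map. Apply this to the sets $K_t\subset\Ff_1$ given by
Theorem~\ref{thm:forms} for $\eta$.
\end{proof}

\begin{remark}
As in \cite{GW}, the set $\Omega$ can be empty, for instance for a uniform lattice
in rank one. The nonemptiness criteria \cite[Proposition~8.3 and
Theorem~9.10]{GW} are separate dimension counts for the removed set, and we do not
reprove them. For a non-abelian free group no count is needed. If $\Omega$ were
empty, $I$ would be the graph of a continuous equivariant map from $G/AN$ to the
Cantor set $\bd$. Its image would be a nonempty finite invariant set, and there is
no such set.
\end{remark}

\part{Applications}

\section{Convergence groups}\label{sec:convergence}

An action of $\G$ on a compact metrizable space $X$ is a \emph{convergence action}
if every sequence of distinct elements has a subsequence which, for some
$\alpha,\beta\in X$, tends to $\alpha$ locally uniformly on $X\moins\{\beta\}$.

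\begin{proof}[Proof of Corollary~\ref{cor:HT}]
Let $f:\bd\to\Lambda$ be an equivariant homeomorphism, and put $K_t=\{f(t)\}$.
Hypotheses \eqref{h:closed} and \eqref{h:disjoint} of Theorem~\ref{thm:criterion}
are clear. Let $\g_n\to(a,b)$, and pass to a subsequence with points $\alpha,\beta$
as above. If $x_n\to x$ and $\g_nx_n\to y$, then $x=\beta$ or $y=\alpha$. For
\eqref{h:dyn} it is thus enough to show that $\alpha=f(a)$ and $\beta=f(b)$.

Since $\bd$ is infinite, there is $t\ne b$ with $f(t)\ne\beta$. By (H2),
$\alpha=\lim f(\g_nt)=f(a)$. Now take $t'\ne a$. The points $f(\g_n^{-1}t')$ tend to
$f(b)$, while their images under $\g_n$ all equal $f(t')\ne\alpha$. Hence
$\beta=f(b)$.
\end{proof}

\end{document}
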